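\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conv}{Conventions}
\newtheorem*{org}{Organization}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
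\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\ddef}{\mathsf{def}}
\DeclareMathOperator{\Serre}{\mathsf{Serre}}
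\DeclareMathOperator{\SF}{\mathsf{SF}}
\DeclareMathOperator{\tr}{\mathsf{tr}}

\numberwithin{equation}{section}

\begin{document}
\title[Characterizing posets of substructures of extriangulated categories]{Characterizing posets of substructures of extriangulated categories via realization of defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enomoto proved that the substructures of a skeletally small extriangulated category correspond to the Serre subcategories of its abelian category of defects. We sharpen this theorem into a characterization: the posets of substructures are precisely the posets of Serre subcategories of skeletally small abelian categories, and each of them is even the poset of \emph{all} extriangulated structures on some additive category. For this purpose we determine which abelian categories are categories of defects of exact categories. Over a field all skeletally small ones are, while over $\Z$ this fails. As an application, every distributive algebraic lattice with at most $\aleph_1$ compact elements is a lattice of exact structures, and the bound $\aleph_1$ is optimal.
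\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \emph{extriangulated structure} $(\E,\fs)$ on an additive category $\cC$, in the sense of Nakaoka and Palu \cite{NP}, provides a class of conflations which behaves like the short exact sequences of an exact category or the triangles of a triangulated category. Its \emph{substructures} are given by the closed subbifunctors of $\E$. For skeletally small $\cC$, Enomoto \cite[Theorem B]{eno2} classified them by means of the abelian category $\ddef\E$ of \emph{defects}, introduced in this generality by Ogawa \cite{oga1}: the poset of substructures is isomorphic to the poset of Serre subcategories of $\ddef\E$.

This theorem has been extended to non-closed subbifunctors by Baillargeon, Br\"ustle, Gorsky and Hassoun \cite{BBGH}, to $n$-exangulated categories by Hu, Ma, Zhang and Zhou \cite{HMZZ}, and to exact dg categories by Chen \cite{chen} and Ogawa \cite{oga2}. The last paper generalizes the earlier classification of exact structures in \cite{eno1}. Each of these results starts from a given category and describes its structures by subcategories of defects. They do not say which abelian categories consist of defects, nor which posets are obtained in the end.

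Our purpose is to turn Enomoto's theorem into a necessary and sufficient condition. The key step is the following realization theorem.

\begin{theoremi}\label{thm:A}
For a skeletally small abelian category $\cA$, the following conditions are equivalent.
\begin{enumerate}
\item $\cA\simeq\ddef\cE$ for some skeletally small exact category $(\cC,\cE)$.
\item $\cA\simeq\ddef\cE$ for some skeletally small idempotent complete exact category $(\cC,\cE)$ such that every extriangulated structure on $\cC$ is an exact structure contained in $\cE$.
\item $\cA$ is equivalent to a wide subcategory of a module category which consists of modules of projective dimension at most two.
\item $\cA$ is equivalent to the heart of a bounded $t$-structure on an algebraic triangulated category such that $\Hom(M,N[i])=0$ for all $M,N$ in the heart and all $i\geq3$.
\end{enumerate}
If $\cA$ is linear over a field $k$, then these conditions always hold, and $\cC$ can be chosen $k$-linear.
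\end{theoremi}

Thus, over a field, the abelian category in Enomoto's theorem is arbitrary. The field cannot be dispensed with: for a prime $p$, the category of finite $\Z/p^3$-modules is not the category of defects of any extriangulated category (Proposition \ref{prop:counter}). Nevertheless, this obstruction has no effect on the posets, and our main result needs no base field.

Following Hutchinson \cite{hut}, a lattice is called \emph{abelian} if it is modular, has a least element $0$, and for every $x$ there are $y,z$ with $x\wedge y=x\wedge z=y\wedge z=0$ and $x\vee y=x\vee z=y\vee z$.

\begin{theoremi}\label{thm:main}
For a poset $D$, the following conditions are equivalent.
\begin{enumerate}
\item $D$ is isomorphic to the poset of substructures of a skeletally small extriangulated category.
\item $D$ is isomorphic to the poset of Serre subcategories of a skeletally small abelian category.
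\item There is a skeletally small idempotent complete additive category such that all extriangulated structures on it are exact, and they form a poset isomorphic to $D$.
\item $D$ is isomorphic to the congruence lattice of an abelian lattice.
\end{enumerate}
\end{theoremi}

Here (1)$\Rightarrow$(2) is Enomoto's theorem, and the main new implication is (2)$\Rightarrow$(3). Condition (4) does not mention categories, and (4)$\Rightarrow$(2) rests on \cite{hut}. Combining Theorem \ref{thm:main} with the work of Wehrung \cite{weh1,weh2} and R\r{u}\v{z}i\v{c}ka \cite{ruz} on the congruence lattice problem, we find exactly up to which size distributivity and algebraicity are the only constraints.

\begin{corollaryi}\label{cor:C}
The posets in Theorem \ref{thm:main} have the following properties.
\begin{enumerate}
\item They are distributive algebraic lattices.
\item Every distributive algebraic lattice with at most $\aleph_1$ compact elements is among them.
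\item Some distributive algebraic lattice with $\aleph_2$ compact elements is not among them.
\end{enumerate}
\end{corollaryi}

Part (1) is included for context, since it also follows from \cite{eno2} and the theory of the Ziegler spectrum \cite{herzog}.

Let us indicate how Theorem \ref{thm:A} is proved. We glue a projective-like pro-object $Q(X)$ and an injective-like ind-object $J(X)$ over $\cA$ to an object $X$, along a morphism $J(X)\to Q(X)[2]$. If the gluing is sufficiently generic, then such objects are closed under extensions, and a back-and-forth argument gives
\[
\Ext^1(C,A)\cong\Hom(Q(C),J(A)).
\]
A morphism $Q(C)\to J(A)$ has an image in $\cA$, and this image is the defect of the corresponding extension.

\begin{org}
Section \ref{sec2} collects facts on defects and sets up a triangulated category containing both ind-objects and pro-objects. Theorem \ref{thm:A} is proved in Section \ref{sec3}, and Theorem \ref{thm:main} in Section \ref{sec4}. Section \ref{sec5} contains the proof of Corollary \ref{cor:C} and the counterexamples over $\Z$.
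\end{org}

\begin{conv}
Subcategories are full, contain $0$, and are closed under isomorphisms. A subcategory of an abelian category is \emph{wide} if it is closed under kernels, cokernels and extensions. A \emph{module category} is the category $\Mod\cC$ of right modules over a ring or a skeletally small additive category $\cC$. We write $\Serre\cA$ for the poset of Serre subcategories of $\cA$. In a triangulated category, $\cX*\cY$ consists of the objects $Z$ with a triangle $X\to Z\to Y\to X[1]$ where $X\in\cX$ and $Y\in\cY$, and the \emph{cocone} of a morphism is its cone shifted by $[-1]$. The letter $k$ denotes either $\Z$ or a field.
\end{conv}

\section{Preliminaries}\label{sec2}

\subsection{Defects and substructures}
Let $(\cC,\E,\fs)$ be a skeletally small extriangulated category; see \cite{NP} for the axioms. If $A\xrightarrow{x}B\xrightarrow{y}C$ realizes $\delta\in\E(C,A)$, then by \cite[Proposition 3.3]{NP} we have exact sequences
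\begin{gather}
\cC(-,A)\to\cC(-,B)\to\cC(-,C)\xrightarrow{\delta_\sharp}\E(-,A)\xrightarrow{x_*}\E(-,B),\label{eq:long1}\\
\cC(C,-)\to\cC(B,-)\to\cC(A,-)\xrightarrow{\delta^\sharp}\E(C,-)\xrightarrow{y^*}\E(B,-),\label{eq:long2}
\end{gather}
where $\delta_\sharp(c)=c^*\delta$ and $\delta^\sharp(a)=a_*\delta$. The \emph{defect} of $\delta$ is $\widetilde\delta:=\Coker\cC(-,y)$, which is isomorphic to the image of $\delta_\sharp$. The defects form a subcategory $\ddef\E$ of $\Mod\cC$. A module is \emph{coherent} if it is finitely generated and all its finitely generated submodules are finitely presented. The coherent modules form a wide subcategory $\coh\cC$ of $\Mod\cC$.

We identify an exact structure $\cE$ with the extriangulated structure given by $\Ext^1_\cE$, and write $\ddef\cE$ for its category of defects. An extriangulated structure is called \emph{exact} if, up to isomorphism, it is of this form. This is the case as soon as its inflations are monomorphisms and its deflations are epimorphisms \cite[Corollary 3.18]{NP}.

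\begin{theorem}[{\cite[Proposition 2.9, Theorem B, Lemma 4.2]{eno2}}]\label{thm:eno}
The category $\ddef\E$ is a Serre subcategory of $\coh\cC$, hence a wide subcategory of $\Mod\cC$. The map $\F\mapsto\ddef\F$ is an isomorphism from the poset of closed subbifunctors of $\E$ to $\Serre(\ddef\E)$. For an exact structure $\cE$, the closed subbifunctors of $\Ext^1_\cE$ correspond, as a poset, to the exact structures contained in $\cE$.
\end{theorem}

We also use the Gabriel--Quillen embedding \cite[Theorem A.1]{buhler}. It realizes a skeletally small exact category $\cC$ as an extension-closed subcategory of a Grothendieck category $\cG$, with the induced exact structure. If $\cC$ is idempotent complete, then a morphism of $\cC$ which is an epimorphism in $\cG$ is a deflation.

\subsection{Ind-objects and pro-objects over a heart}\label{sec:cells}
\emph{From here until the end of Section \ref{sec:compute}, we fix a small pretriangulated dg category $\cR$ over $k$ and a bounded $t$-structure $(\cT_0^{\leq0},\cT_0^{\geq0})$ on $\cT_0:=H^0(\cR)$ whose heart $\cA$ satisfies}
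\begin{equation}\label{eq:dim}
\Hom(\cA,\cA[i])=0\quad\text{for all } i\geq3 .
\end{equation}

A dg module over a dg category $\cB$ is \emph{semi-free} if it is the union of submodules $0=F_0\subset F_1\subset\cdots$ such that each $F_{n+1}/F_n$ is a direct sum of a set of shifted representable modules, called \emph{cells}. The differential of a cell involves only finitely many earlier cells. This has two consequences. First, extensions of semi-free modules are semi-free, and so is the union of a sequence of semi-free modules with semi-free successive quotients. Second, finitely many cells always lie in a submodule spanned by finitely many cells, and the quotient by it is semi-free on the remaining cells.

Let $\SF(\cB)$ be the dg category of semi-free modules. Then $H^0\SF(\cB)$ is a triangulated category with coproducts, and the representable modules are compact and generate it as a localizing subcategory; see \cite{keller,drinfeld}. We allow the objects of $\cB$ to form a proper class. This is harmless, because any set of semi-free modules is induced from a small full dg subcategory, and induction is fully faithful on semi-free modules. Put
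\[
\cR':=\SF(\cR^{\op})^{\op},\qquad \cT:=H^0\SF(\cR'),\qquad \cP:=H^0(\cR'),\qquad \cI:=H^0\SF(\cR).
\]
The Yoneda embeddings $\cR\subset\cR'\subset\SF(\cR')$ and induction along $\cR\subset\cR'$ make $\cP$ and $\cI$ triangulated subcategories of $\cT$ containing $\cT_0$. We write $\Hom$ for morphisms in $\cT$.

\begin{lemma}\label{lem:ambient}
The following hold.
\begin{enumerate}
\item $\cI$ has coproducts and $\cP$ has products, and they remain coproducts and products in $\cT$.
\item For $P_i\in\cP$ and $I_j\in\cI$, the map $\bigoplus_{i,j}\Hom(P_i,I_j)\to\Hom(\prod_iP_i,\bigoplus_jI_j)$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
The assertion on $\cI$ in (1) is clear. Let $P$ be the product of the $P_i$ in $\cP$. The objects $Y$ with $\Hom(Y,P[n])\cong\prod_i\Hom(Y,P_i[n])$ for all $n$ form a localizing subcategory containing $\cP$. This proves (1).

Since $P$ and the $P_i$ are compact in $\cT$, the objects $Y$ with $\bigoplus_i\Hom(P_i,Y[n])\cong\Hom(P,Y[n])$ for all $n$ also form a localizing subcategory. It contains $\cT_0$, whose objects are compact in $\cP^{\op}$, so it contains $\cI$. Using the compactness of the $P_i$ once more, we get (2).
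\end{proof}

\begin{definition}
Let $\cU\subset\cI$ consist of the objects isomorphic to a semi-free $\cR$-module all of whose cells lie in $\cT_0^{\geq0}$. Dually, let $\cV\subset\cP$ consist of the objects isomorphic to an object of $\cR'$ all of whose cells lie in $\cT_0^{\leq0}$. Put
\begin{align*}
\cY&:=\{Y\in\cT\mid\Hom(\cA,Y[i])=0\text{ for all }i>0\},& \cJ&:=\cU\cap\cY,\\
\cX&:=\{X\in\cT\mid\Hom(X,\cA[i])=0\text{ for all }i>0\},& \cQ&:=\cV\cap\cX.
\end{align*}
Let $M\in\cA$, $V\in\cV$ and $U\in\cU$. We call $V\to M$ a \emph{strict epimorphism} if its cocone is in $\cV$, and $M\to U$ a \emph{strict monomorphism} if its cone is in $\cU$.
\end{definition}

Clearly $\cU$ contains $\cT_0^{\geq0}$ and is closed under $[-1]$, coproducts and extensions. Likewise $\cV$ contains $\cT_0^{\leq0}$ and is closed under $[1]$, products and extensions. By Lemma \ref{lem:ambient}, $\cJ$ is closed under coproducts and $\cQ$ under products.

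Our arguments in $\cT$ use only Lemma \ref{lem:ambient} and the cell structures. Hence they can be dualized by passing to $\cT^{\op}$, which exchanges $\cI,\cU,\cY,\cJ$ with $\cP,\cV,\cX,\cQ$.

\begin{lemma}\label{lem:orth}
The following hold.
\begin{enumerate}
\item $\Hom(\cU,\cY[i])=0=\Hom(\cX,\cV[i])$ for $i>0$.
\item $\cU[-2]\subset\cX$ and $\cV[2]\subset\cY$.
\item $\Hom(\cV,\cU[i])=0$ for $i<0$.
\item Every morphism $f\colon V\to U$ with $V\in\cV$ and $U\in\cU$ is the composition of a strict epimorphism $e\colon V\to M$ and a strict monomorphism $m\colon M\to U$.
\item For a strict epimorphism $e$ and a strict monomorphism $m$, the maps $\Hom(e,U)$ and $\Hom(V,m)$ are injective for all $U\in\cU$ and $V\in\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U=\bigcup F_n\in\cU$ and $Y\in\cY$. Each cell is an iterated extension of objects of $\cA[-j]$ with $j\geq0$, so $\Hom(F_{n+1}/F_n,Y[i])=0$ for $i>0$. Thus $\Hom(F_n,Y[i])=0$ for $i>0$, and $\Hom(F_{n+1},Y)\to\Hom(F_n,Y)$ is surjective. Since $U$ is the homotopy colimit of the $F_n$, the Milnor exact sequence gives $\Hom(U,Y[i])=0$ for $i>0$. The other equality is dual.

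(2) By \eqref{eq:dim} we have $\cA[2]\subset\cY$ and $\cA[-2]\subset\cX$. Now apply (1).

(3), (4) As $V$ is a representable $\cR'$-module, $f$ involves only finitely many cells of $U$. So it factors through a morphism $F\to U$ with $F\in\cT_0^{\geq0}$ and with cone in $\cU$. The same argument in $\cP^{\op}$ factors $V\to F$ through a morphism $V\to G$ with $G\in\cT_0^{\leq0}$ and with cocone in $\cV$. If $U\in\cU[-1]$, then we can take $F\in\cT_0^{\geq1}$, so $f=0$. This proves (3).

In general $G\to F$ factors through the image $M$ of $H^0(G)\to H^0(F)$. The cocone of $G\to M$ is in $\cT_0^{\leq0}$, and the cone of $M\to F$ is in $\cT_0^{\geq0}$. Hence (4) follows from the octahedral axiom.

(5) Apply (3) to the cocone of $e$ and the cone of $m$.
\end{proof}

The next lemma is proved by the standard construction of a co-$t$-structure from compact objects; compare \cite{pauk}.

\begin{lemma}\label{lem:approx}
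The following hold.
\begin{enumerate}
\item For $Y\in\cY$, there is a morphism $J\to Y$ with $J\in\cJ$ through which every morphism from $\cU$ to $Y$ factors. For $X\in\cX$, there is a morphism $X\to Q$ with $Q\in\cQ$ through which every morphism from $X$ to $\cV$ factors.
\item Every $M\in\cA$ has a strict monomorphism $M\to J$ with $J\in\cJ$ and a strict epimorphism $Q\to M$ with $Q\in\cQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that every $Y\in\cT$ fits in a triangle $Y'\to U\xrightarrow{u}Y\to Y'[1]$ with $U\in\cU$ and $Y'\in\cY$. Below, $K$ runs over a skeleton of $\cT_0^{\geq0}$.

Put $U_0=0$. Given $u_n\colon U_n\to Y$ with cone $Z_n$, let $S_n\to Z_n$ be the sum of all morphisms $K\to Z_n$, and let $U_{n+1}$ be the cone of $S_n[-1]\to Z_n[-1]\to U_n$. Complete $\id_{U_n}$ and $S_n\to Z_n$ to a morphism of triangles. This gives $u_{n+1}\colon U_{n+1}\to Y$ extending $u_n$. Then $\Hom(K,u_1)$ is surjective, and every morphism $K[-1]\to U_n$ killed by $u_n$ becomes zero in $U_{n+1}$.

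The union $U$ of the $U_n$ belongs to $\cU$ and is their homotopy colimit, so the $u_n$ extend to some $u\colon U\to Y$. By the compactness of $K$, the map $\Hom(K,u)$ is surjective and $\Hom(K[-1],u)$ is injective. Thus the cocone $Y'$ of $u$ satisfies $\Hom(K,Y'[1])=0$ for all $K$, which proves the claim.

If $Y\in\cY$, then $U\in\cJ$, and $u$ has the property in (1) by Lemma \ref{lem:orth}(1). If $Y=M[1]$, then the triangle $M\to Y'\to U\to M[1]$ shows that $Y'\in\cJ$ and that $M\to Y'$ is a strict monomorphism. The remaining assertions are dual.
\end{proof}

\section{Realization of categories of defects}\label{sec3}
This section is devoted to Theorem \ref{thm:A}. We first realize the heart $\cA$ of Section \ref{sec:cells} by an exact category, and then modify this category to exclude all other extriangulated structures.

\subsection{Generic objects}
For a coproduct $J=\bigoplus_{m\geq0}J_m$, we write $J=J_{<n}\oplus J_{\geq n}$ for the decomposition at the index $n$. Similarly we write $Q=Q_{<n}\oplus Q_{\geq n}$ for a product $Q=\prod_{m\geq0}Q_m$.

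\begin{definition}\label{def:generic}
An object $X\in\cT$ is \emph{generic} if it satisfies the following conditions.
\begin{enumerate}[label={\upshape(G\arabic*)},start=0]
\item There is a triangle $Q(X)\to X\to J(X)[-1]\to Q(X)[1]$ with $Q(X)\in\cV$ and $J(X)\in\cU$.
\item $\Hom(X,\cA[i])=0$ for $i\geq2$, and there are $J=\bigoplus_{m\geq0}J_m$ with $J_m\in\cJ$ and $t\colon X\to J[-1]$ with the following property. For each $n$, every morphism from $X$ to $\cA[1]$ factors through the component $t_n\colon X\to J_{\geq n}[-1]$ of $t$.
\item $\Hom(\cA,X[i])=0$ for $i\geq3$, and there are $Q=\prod_{m\geq0}Q_m$ with $Q_m\in\cQ$ and $s\colon Q\to X$ with the following property. For each $n$, every morphism from $\cA[-2]$ to $X$ factors through the component $s_n\colon Q_{\geq n}\to X$ of $s$.
\end{enumerate}
\end{definition}

We do not require $J=J(X)$ or $Q=Q(X)$. The notion is self-dual up to a shift, since (G2) for $X$ is the dual of (G1) for $X[1]$. By Lemma \ref{lem:orth}(3) and \cite[Proposition 1.1.9]{BBD}, a morphism of generic objects extends uniquely to a morphism of the triangles in (G0). Thus $Q(-)$ and $J(-)$ are $k$-linear functors.

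\begin{lemma}\label{lem:basic}
Let $X$ be generic.
\begin{enumerate}
\item For each $n$, every morphism from $X$ to $\cV[1]$ factors through $t_n$, and every morphism from $\cU[-2]$ to $X$ factors through $s_n$.
\item $\Hom(X,\cV[2])=0$.
\item $Q(X)\in\cQ$ and $J(X)\in\cJ$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (3) it suffices by duality to prove the first assertion. Let $N\in\cA$ and $i>0$.

(1) Let $X_n$ be the cocone of $t_n$. Consider the exact sequence
\[
\Hom(J_{\geq n}[-1],N[i])\to\Hom(X,N[i])\to\Hom(X_n,N[i])\to\Hom(J_{\geq n}[-2],N[i]).
\]
The first map is surjective by (G1), and the last term is zero by Lemma \ref{lem:orth}(2). Hence $X_n\in\cX$. So $\Hom(X_n,\cV[1])=0$ by Lemma \ref{lem:orth}(1), and the assertion follows.

(2) We have $X[-1]\in\cX$ by (G1), so Lemma \ref{lem:orth}(1) applies.

(3) Since $J(X)[-2]\in\cX$, every morphism $Q(X)\to N[i]$ extends to $X$. By (G1) it then factors through $J[-1]$. Thus it is zero by Lemma \ref{lem:orth}(3).
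\end{proof}

\begin{lemma}\label{lem:exist}
For every $M\in\cA$, there is a generic object $X_M$ with a strict epimorphism $Q(X_M)\to M$ and a strict monomorphism $M\to J(X_M)$.
\end{lemma}
\begin{proof}
Take $Q_0\to M$ and $M\to J_0$ as in Lemma \ref{lem:approx}(2). Let $n\geq1$, and suppose that $Q_m\in\cQ$ and $J_m\in\cJ$ are given for $m<n$. Then $J_{<n}[-2]\in\cX$ and $Q_{<n}[2]\in\cY$. So Lemma \ref{lem:approx}(1) provides $Q_n\in\cQ$, $J_n\in\cJ$ and morphisms
\[
a_n\colon J_{<n}[-2]\to Q_n,\qquad b_n\colon J_n[-2]\to Q_{<n}
\]
such that all morphisms from $J_{<n}[-2]$ to $\cV$ factor through $a_n$, and all morphisms from $\cU[-2]$ to $Q_{<n}$ factor through $b_n$.

Put $J=\bigoplus_mJ_m\in\cJ$ and $Q=\prod_nQ_n\in\cQ$. Define $\eta\colon J[-2]\to Q$ by letting its component $J_m[-2]\to Q_n$ be that of $a_n$ if $m<n$, that of $b_m$ if $m>n$, and zero if $m=n$. Form a triangle
\[
J[-2]\xrightarrow{\eta}Q\xrightarrow{s}X_M\xrightarrow{t}J[-1].
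\]
Then (G0) holds, and the morphisms $Q\to Q_0\to M$ and $M\to J_0\to J$ are strict.

Let us check (G1). For $N\in\cA$, we have $\Hom(Q,N[i])=0$ for $i\geq1$ and $\Hom(J[-1],N[i])=0$ for $i\geq2$. Hence $\Hom(X_M,N[i])=0$ for $i\geq2$, and every morphism $X_M\to N[1]$ has the form $v[1]\circ t$ with $v\colon J[-2]\to N$. For $n\geq1$, the restriction of $v$ to $J_{<n}[-2]$ equals $fa_n$ for some $f\colon Q_n\to N$. Let $p_n\colon Q\to Q_n$ be the projection. Then $v':=v-fp_n\eta$ vanishes on $J_{<n}[-2]$, and $v'[1]\circ t=v[1]\circ t$ because $\eta[1]\circ t=0$. Thus $v[1]\circ t$ factors through $t_n$. The proof of (G2) is dual, using $b_n$.
\end{proof}

\begin{lemma}\label{lem:ext}
Generic objects are closed under extensions in $\cT$.
\end{lemma}
\begin{proof}
Let $A\xrightarrow{x}B\xrightarrow{y}C\xrightarrow{\delta}A[1]$ be a triangle with $A$ and $C$ generic.

An object of $\cU[-1]*\cV$ is the cocone of a morphism from $\cV$ to $\cU$. By Lemma \ref{lem:orth}(4) and the octahedral axiom, it belongs to $\cV*\cU[-1]$. Since $*$ is associative, it follows that $\cV*\cU[-1]$ is closed under extensions. Hence $B$ satisfies (G0).

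By duality it remains to show (G1), whose vanishing condition is clear. Take $t\colon A\to J[-1]$ and $t'\colon C\to J'[-1]$ as in (G1). By Lemma \ref{lem:ambient}(2), the composition $Q(C)\to C\xrightarrow{\delta}A[1]\xrightarrow{t[1]}J$ factors through some $J_{<r}$. After replacing $t$ by $t_r$ and renumbering, we may assume that this composition is zero. Then $t[1]\circ\delta$ factors through a morphism $J(C)[-1]\to J$, which vanishes by Lemma \ref{lem:orth}(1). Therefore $t=\bar tx$ for some $\bar t\colon B\to J[-1]$.

We claim that $(\bar t,t'y)\colon B\to\bigoplus_m(J_m\oplus J'_m)[-1]$ has the required property. Let $u\colon B\to N[1]$ with $N\in\cA$, and let $n\geq0$. We can write $ux=vt_n=v\bar t_nx$. Then $u-v\bar t_n=u'y$ for some $u'\colon C\to N[1]$, and $u'=v't'_n$ for some $v'$. Thus $u=v\bar t_n+v't'_ny$, as required.
\end{proof}

The following is the central point of the construction.

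\begin{proposition}\label{prop:key}
Let $A$ and $C$ be generic. Then composition with $Q(C)\to C$ and $A[1]\to J(A)$ gives an isomorphism
\[
\phi\colon\Hom(C,A[1])\xrightarrow{\ \sim\ }\Hom(Q(C),J(A)),
\]
which is natural in $A$ and $C$.
\end{proposition}
\begin{proof}
Naturality is clear. As $J(A)\in\cY$, we have $\Hom(J(C)[-i],J(A))=0$ for $i=1,2$. So $\Hom(C,J(A))\to\Hom(Q(C),J(A))$ is bijective. In the exact sequence
\[
\Hom(C,Q(A)[1])\to\Hom(C,A[1])\to\Hom(C,J(A))\to\Hom(C,Q(A)[2]),
\]
the last term is zero by Lemma \ref{lem:basic}(2). Thus it suffices to show that every $\delta\colon C\to A[1]$ which factors through $\cV[1]$ is zero.

Take $t\colon C\to J[-1]$ as in (G1) for $C$, and $s\colon Q\to A$ as in (G2) for $A$. By Lemma \ref{lem:basic}(1), $\delta$ factors through $t$, and the resulting morphism $J[-1]\to A[1]$ factors through $s[1]$. Hence
\[
\delta=s[1]\circ\theta\circ t\qquad\text{for some }\theta\colon J[-1]\to Q[1].
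\]
We will decompose $\theta$ into a part killed by $t$ and a part killed by $s[1]$, using the following two facts for $r\geq0$, $V\in\cV$ and $U\in\cU$.
\begin{itemize}
\item[(a)] Every $u\colon J_{<r}[-1]\to V[1]$ extends to some $u'\colon J[-1]\to V[1]$ with $u'\circ t=0$.
\item[(b)] Every $u\colon U[-1]\to Q_{<r}[1]$ lifts to some $u'\colon U[-1]\to Q[1]$ with $s[1]\circ u'=0$.
\end{itemize}
Indeed, in (a) we have $(u,0)\circ t=vt_r$ for some $v$ by Lemma \ref{lem:basic}(1), and we put $u'=(u,-v)$. The proof of (b) is dual.

Let $\iota_m\colon J_m[-1]\to J[-1]$ and $p_n\colon Q[1]\to Q_n[1]$ be the canonical morphisms. We construct $\alpha_n\colon J[-1]\to Q_n[1]$ and $\beta_m\colon J_m[-1]\to Q[1]$ satisfying $\alpha_n\circ t=0$, $s[1]\circ\beta_m=0$ and
\begin{equation}\label{eq:entry}
p_n\theta\iota_m=\alpha_n\iota_m+p_n\beta_m
\end{equation}
for all $m,n\geq0$. They are chosen in the order $\beta_0,\alpha_0,\beta_1,\alpha_1,\dots$. Once $\alpha_0,\dots,\alpha_{m-1}$ are given, the equations \eqref{eq:entry} with $n<m$ prescribe only the component of $\beta_m$ in $Q_{<m}[1]$, so they can be solved by (b). Once $\beta_0,\dots,\beta_n$ are given, the equations \eqref{eq:entry} with $m\leq n$ prescribe only the restriction of $\alpha_n$ to $J_{<n+1}[-1]$, so they can be solved by (a). Every pair $(m,n)$ is treated in one of these steps.

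Since $Q$ is a product and $J$ is a coproduct in $\cT$, the $\alpha_n$ and the $\beta_m$ assemble to morphisms $\alpha,\beta\colon J[-1]\to Q[1]$ with $\alpha\circ t=0$ and $s[1]\circ\beta=0$. By \eqref{eq:entry} we have $\theta=\alpha+\beta$. Therefore $\delta=0$.
\end{proof}

\subsection{Computation of defects}\label{sec:compute}
The category $Z^0\SF(\cR')$ is an exact category, whose conflations are the sequences which are split exact as sequences of graded modules. Its conflations give triangles in $\cT$, and $\Ext^1(C,A)\cong\Hom(C,A[1])$ naturally; see \cite[Section 2]{keller}.

Let $\cC$ be the smallest extension-closed subcategory of $Z^0\SF(\cR')$ containing the objects $X_M$ of Lemma \ref{lem:exist}, where $M$ runs over a skeleton of $\cA$. Let $\cE$ be the induced exact structure. Then $\cC$ is skeletally small, and it consists of generic objects by Lemma \ref{lem:ext}.

\begin{proposition}\label{prop:realize}
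The functor $\Phi\colon\cA\to\Mod\cC$ given by $\Phi(M)=\Hom(Q(-),M)$ induces an equivalence $\cA\simeq\ddef\cE$.
\end{proposition}
\begin{proof}
Proposition \ref{prop:key} gives a natural isomorphism $\phi\colon\Ext^1_\cE(C,A)\cong\Hom(Q(C),J(A))$. Let $A\xrightarrow{x}B\xrightarrow{y}C$ be a conflation with class $\delta$. Take any factorization $\phi(\delta)=me$ into a strict epimorphism $e\colon Q(C)\to M$ and a strict monomorphism $m\colon M\to J(A)$. One exists by Lemma \ref{lem:orth}(4). Moreover every $M\in\cA$ occurs in this way, with $A=C=X_M$.

\un{{\bf (Step 1)} The essential image of $\Phi$ is $\ddef\cE$.}
Under $\phi$, the map $\delta_\sharp$ becomes the composition
\[
\cC(-,C)\xrightarrow{\ c\,\mapsto\,eQ(c)\ }\Phi(M)\xrightarrow{\ m\circ-\ }\Hom(Q(-),J(A)).
\]
The second map is injective by Lemma \ref{lem:orth}(5). We have $J(x)me=\phi(x_*\delta)=0$, so $J(x)m=0$ by the same lemma. Hence the image of the second map lies in $\Ker x_*$, which is the image of $\delta_\sharp$ by \eqref{eq:long1}. Therefore the first map is surjective and induces an isomorphism $\widetilde\delta\cong\Phi(M)$.

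\un{{\bf (Step 2)} $\Phi$ is fully faithful.}
Let $N\in\cA$. By Step 1 and the Yoneda lemma, morphisms $\Phi(M)\to\Phi(N)$ correspond bijectively to morphisms $e'\colon Q(C)\to N$ with $e'Q(y)=0$. Here $\Phi(f)$ corresponds to $fe$. Thus $\Phi$ is faithful by Lemma \ref{lem:orth}(5).

Given such an $e'$, take a strict monomorphism $m'\colon N\to J(X_N)$, and put $\delta'=\phi^{-1}(m'e')$. Then $y^*\delta'=0$, so $\delta'=a_*\delta$ for some $a\colon A\to X_N$ by \eqref{eq:long2}. This means $m'e'=J(a)me$. Let $v\colon V\to Q(C)$ be the cocone of $e$. Then $m'e'v=0$, and hence $e'v=0$ because $V\in\cV$ and $m'$ is a strict monomorphism. Therefore $e'$ factors through $e$, and $\Phi$ is full.
\end{proof}

\subsection{Excluding other extriangulated structures}
The idea is to adjoin one object which destroys the coherence of every module that is not a defect.

\begin{proposition}\label{prop:coh}
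For every skeletally small $k$-linear exact category $(\cC,\cE)$, there is a skeletally small idempotent complete $k$-linear exact category $(\cC',\cE')$ with $\ddef\cE\simeq\ddef\cE'=\coh\cC'$.
\end{proposition}
\begin{proof}
The idempotent completion of $\cC$ has the same module category, and its conflations are the direct summands of conflations of $\cC$ \cite[Proposition 6.13]{buhler}. As $\ddef\cE$ is closed under direct summands, we may assume that $\cC$ is idempotent complete.

Let $\cC\subset\cG$ be the Gabriel--Quillen embedding, and let $E$ be an injective cogenerator of $\cG$. Then
\[
G(X):=\Hom_\Z(\cG(X,E),\mathbb{Q}/\Z)^{(\N)}
\]
defines an exact functor $G\colon\cG\to\Mod k$, and $G(X)$ is not finitely generated unless $X=0$. Consider the commutative algebra $S=k\oplus W$ with $W=k^{(\N)}$ and $W^2=0$. We regard $G(X)$ as an $S$-module killed by $W$.

The triples $(X,N,\gamma)$ with $X\in\cG$, $N\in\Mod S$ and an $S$-linear map $\gamma\colon G(X)\to N$ form an abelian category. Let $\cC'$ consist of those for which $X\in\cC$, $\gamma$ is injective, and $\Coker\gamma$ is finitely generated free. It is closed under extensions by the snake lemma. It is closed under direct summands because finitely generated projective $S$-modules are free. Hence $\cC'$ is idempotent complete and inherits an exact structure $\cE'$.

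Identify $X\in\cC$ with $(X,G(X),\id)$, and put $T=(0,S,0)$. Every object of $\cC'$ is isomorphic to some $X\oplus T^n$, and
\[
\cC'(T,X)=G(X),\qquad\cC'(X,T)=0,\qquad\cC'(T,T)=S.
\]
So we can identify $\cC$-modules with $\cC'$-modules vanishing at $T$. Since $G$ sends deflations to surjections, we get $\ddef\cE\subset\ddef\cE'\subset\coh\cC'$. It remains to show that each $F\in\coh\cC'$ lies in $\ddef\cE$.

Suppose that $F(T)\neq0$. Since $W^2=0$, there is a non-zero $v\in F(T)$ with $vW=0$. Its annihilator is $\mathfrak a\oplus W$ for a proper ideal $\mathfrak a$ of $k$. The submodules of $\cC'(-,T)$ are just the ideals of $S$, and $\mathfrak a\oplus W$ is the kernel of $v\colon\cC'(-,T)\to F$. By coherence this ideal is finitely generated. This is impossible, because it has $W/\mathfrak aW$ as a quotient. Hence $F(T)=0$.

It follows that there is an exact sequence $\cC'(-,B\oplus T^n)\to\cC'(-,C)\to F\to0$ with $B,C\in\cC$. Let $y\colon B\to C$ be the first component. Evaluating at $T$ shows that $G(\Coker y)$ is finitely generated. Thus $y$ is an epimorphism in $\cG$, hence an $\cE$-deflation. Restricting the sequence to $\cC$, we obtain $F\cong\Coker\cC(-,y)\in\ddef\cE$.
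\end{proof}

\begin{proposition}\label{prop:all}
Let $(\cC,\cE)$ be a skeletally small idempotent complete exact category with $\ddef\cE=\coh\cC$. Then every extriangulated structure $(\F,\ft)$ on $\cC$ is an exact structure contained in $\cE$.
\end{proposition}
\begin{proof}
Let $A\xrightarrow{x}B\xrightarrow{y}C$ be a $\ft$-conflation. By Theorem \ref{thm:eno}, the module $\Coker\cC(-,y)$ belongs to $\coh\cC=\ddef\cE$, so it embeds in some $\Ext^1_\cE(-,A_0)$. Let $\varepsilon\in\Ext^1_\cE(C,A_0)$ be the image of the class of $\id_C$, and let $y_0$ be the deflation of $\varepsilon$. Since $y_0^*\varepsilon=0$, the morphism $y_0$ factors through $y$. Hence $y$ is an $\cE$-deflation by \cite[Proposition 7.6]{buhler}. In particular all $\ft$-deflations are epimorphisms.

Let $K$ be the kernel of $y$. By \eqref{eq:long1}, the morphism $A\to K$ induced by $x$ is a retraction. So $A=K\oplus A'$ with $x|_{A'}=0$. The inclusion $A'\to A$ is a $\ft$-inflation, and $\ft$-inflations are closed under composition. Thus there is a $\ft$-conflation $A'\xrightarrow{0}B\xrightarrow{z}C'$. By \eqref{eq:long2}, the epimorphism $z$ is a section, hence an isomorphism. Then this conflation splits, which forces $A'=0$.

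So $x$ is a kernel of the $\cE$-deflation $y$. Therefore every $\ft$-conflation belongs to $\cE$, and $(\F,\ft)$ is exact by \cite[Corollary 3.18]{NP}.
\end{proof}

\subsection{Abelian categories over a field}
Over a field, condition \eqref{eq:dim} can always be achieved by truncating the bar complex.

\begin{proposition}\label{prop:field}
Let $\cA$ be a skeletally small abelian category which is linear over a field $k$. Then $\cA$ is equivalent to the heart of a bounded $t$-structure satisfying \eqref{eq:dim} on a $k$-linear algebraic triangulated category.
\end{proposition}
\begin{proof}
We begin as in the proof of the Freyd--Mitchell theorem. The Gabriel--Quillen embedding of $\cA^{\op}$ makes $\cA$ a wide subcategory of an abelian category $\cG$ with coproducts and enough projectives. Choose a projective resolution of each object in a skeleton of $\cA$. Let $P$ be the coproduct of all their terms, and put $\Lambda=\End(P)$. The exact functor $\cG(P,-)\colon\cG\to\Mod\Lambda$ sends the chosen resolutions to projective resolutions, and it is bijective on morphisms starting at a summand of $P$. So it preserves $\Ext^i(M,N)$ for $M,N\in\cA$ and $i\geq0$. Thus we may regard $\cA$ as a wide subcategory of $\Mod\Lambda$.

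Let $\cB$ be the dg category with the same objects as $\cA$ and with
\[
\cB(M,N)^i=\Hom_k(M\otimes_k\Lambda^{\otimes i},N)\quad(i\geq0),\qquad\cB(M,N)^i=0\quad(i<0),
\]
equipped with the bar differential and the cup product. Since $k$ is a field, $H^i\cB(M,N)=\Ext^i_\Lambda(M,N)$. Taking bar resolutions identifies the triangulated hull $\tr\cB$ with the subcategory of $D^b(\Mod\Lambda)$ of complexes with cohomology in $\cA$.

As $\cB$ has no morphisms of negative degree, the morphisms of degree at least three form a dg ideal. Let $\overline\cB$ be the quotient, and let $\pi\colon\tr\cB\to\tr\overline\cB$ be the induced triangle functor. For $M,N\in\cA$, the map
\[
\Hom(M,N[i])\to\Hom(\pi M,\pi N[i])
\]
is bijective for $i\leq1$, and its target is zero for $i\geq3$. Hence $\pi(\cA)$ is equivalent to $\cA$, has no negative self-extensions, and is closed under extensions. Its short exact sequences extend to triangles, since this holds in $\tr\cB$, and it generates $\tr\overline\cB$. By \cite[Proposition 1.3.13]{BBD}, it is the heart of a bounded $t$-structure on $\tr\overline\cB$.
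\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3): The subcategory $\ddef\cE$ of $\Mod\cC$ is wide by Theorem \ref{thm:eno}. The defect of a conflation $A\to B\to C$ has the projective resolution $0\to\cC(-,A)\to\cC(-,B)\to\cC(-,C)$.

(3)$\Rightarrow$(4): In the bounded derived category of the module category, take the complexes with cohomology in $\cA$, with the standard $t$-structure.

(4)$\Rightarrow$(2): The triangulated category is skeletally small because its $t$-structure is bounded and $\cA$ is skeletally small. So we are in the setting of Section \ref{sec:cells} with $k=\Z$. Apply Propositions \ref{prop:realize}, \ref{prop:coh} and \ref{prop:all} in turn.

If $\cA$ is linear over a field $k$, then Proposition \ref{prop:field} allows us to apply the same three propositions over $k$.
\end{proof}

\section{Proof of the main theorem}\label{sec4}
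An abelian category may fail the conditions of Theorem \ref{thm:A}. We repair this by adding extensions, which does not change the poset of Serre subcategories.

\begin{lemma}\label{lem:hull}
For every skeletally small abelian category $\cA$, there is a skeletally small abelian category $\cH$ which satisfies condition {\upshape(3)} of Theorem \ref{thm:A} and has $\Serre\cH\cong\Serre\cA$.
\end{lemma}
\begin{proof}
By the Freyd--Mitchell theorem, there is an exact fully faithful functor $\cA\to\Mod\Lambda$ for some ring $\Lambda$. Write $\Lambda$ as a quotient of the tensor ring $R$ of a free abelian group $V$. Then $\cA$ becomes a full subcategory of $\Mod R$ closed under kernels and cokernels.

For an $R$-module $N$, we have the standard exact sequence
\[
0\to N\otimes_\Z V\otimes_\Z R\to N\otimes_\Z R\to N\to0 .
\]
The first two terms are induced from abelian groups, and $R$ is free over $\Z$, so they have projective dimension at most one. Hence $N$ has projective dimension at most two.

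Let $\cH$ consist of the $R$-modules $X$ having a finite filtration with factors in $\cA$, and let $\ell(X)$ be the least length of such a filtration. Then $\cH$ is skeletally small and closed under extensions. We claim that for $f\colon X\to Y$ in $\cH$, the modules $\Ker f$ and $\Coker f$ lie in $\cH$, and that
\[
\ell(\Ker f)\leq\ell(X),\qquad\ell(\Coker f)\leq\ell(Y).
\]
We use induction on $\ell(X)+\ell(Y)$. The claim is clear if $X,Y\in\cA$. If $\ell(X)\geq2$, take $0\neq X'\subsetneq X$ with $X',X/X'\in\cH$ and $\ell(X)=\ell(X')+\ell(X/X')$. The induction hypothesis applies to $f'=f|_{X'}$, and then to the induced map $f''\colon X/X'\to\Coker f'$. The claim follows, because $\Coker f\cong\Coker f''$ and $0\to\Ker f'\to\Ker f\to\Ker f''\to0$ is exact. The case $\ell(Y)\geq2$ is dual.

Thus $\cH$ is wide in $\Mod R$, and $\cA$ is closed under subobjects and quotients in $\cH$. Hence $\cS\mapsto\cS\cap\cA$ maps $\Serre\cH$ to $\Serre\cA$, and $\cS$ is the extension closure of $\cS\cap\cA$.

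Conversely, let $\cS_0\in\Serre\cA$. It is closed under subquotients in $\cH$, so its extension closure $\cS$ is a Serre subcategory of $\cH$. A filtration in $\cH$ of an object of $\cA$ is a filtration in $\cA$, so $\cS\cap\cA=\cS_0$. Therefore these two order-preserving maps are mutually inverse.
\end{proof}

Next we compare Serre subcategories with congruences. We write $\Con L$ for the congruence lattice of a lattice $L$.

\begin{theorem}[Hutchinson \cite{hut}]\label{thm:hut}
To each abelian lattice $L$ one can attach a small abelian category $\cA_L$ with the following properties.
\begin{enumerate}
\item Its objects are the symbols $x/y$ with $y\leq x$ in $L$. The lattice of subobjects of $x/y$ is isomorphic to the interval $[y,x]$, and the subquotient corresponding to $y'\leq x'$ is isomorphic to $x'/y'$.
\item A homomorphism $b\colon L\to L'$ of abelian lattices induces an exact functor $\cA_L\to\cA_{L'}$ which sends $x/y$ to $b(x)/b(y)$.
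\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:con}
Up to isomorphism, the posets $\Serre\cA$ of skeletally small abelian categories $\cA$ are exactly the lattices $\Con L$ of abelian lattices $L$.
\end{lemma}
\begin{proof}
Starting from either $\cA$ or $L$, we construct the other one so that the following hold. Each pair $y\leq x$ in $L$ gives an object $x/y$ of $\cA$, and all objects arise in this way up to isomorphism. Each interval $[0,w]$ is the lattice of subobjects of $w/0$, with subquotients $x/y$. Finally, for each $\theta\in\Con L$ there is $\cS_\theta\in\Serre\cA$ with
\begin{equation}\label{eq:con}
x/y\in\cS_\theta\iff x\mathrel\theta y .
\end{equation}

This suffices. Indeed, a congruence is determined by the comparable pairs it identifies, so $\theta\mapsto\cS_\theta$ is an embedding of posets. Given $\cS\in\Serre\cA$, define $x\mathrel\theta y$ by $(x\vee y)/(x\wedge y)\in\cS$. On each $[0,w]$, this relation is the kernel of the homomorphism of subobject lattices induced by the exact functor $\cA\to\cA/\cS$. So $\theta$ is a congruence, and $\cS=\cS_\theta$.

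If $L$ is given, put $\cA=\cA_L$. The lattice $L/\theta$ is abelian, and the kernel of $\cA_L\to\cA_{L/\theta}$ satisfies \eqref{eq:con} by Theorem \ref{thm:hut}.

If $\cA$ is given, take a family $(M_i)_{i\in I}$ in which every isomorphism class occurs infinitely often. Let $L$ be the directed union of the subobject lattices of the finite subsums of this family. It is a modular lattice with $0$. Given $y\leq x$, choose an index $i$ with $M_i\cong x/y$ outside a finite subsum containing $x$. Let $z\leq x\oplus M_i$ be the graph of the epimorphism $x\to M_i$. Then
\[
x\wedge z=y,\qquad x\wedge M_i=z\wedge M_i=0,\qquad x\vee z=z\vee M_i=x\vee M_i .
\]
The case $y=0$ shows that $L$ is abelian. For $\theta\in\Con L$, these equalities give
\[
x\mathrel\theta y\iff(x\vee M_i)\mathrel\theta z\iff M_i\mathrel\theta0 .
\]
For two pairs with isomorphic quotients we can use the same $i$. Hence the condition $x\mathrel\theta y$ depends only on the isomorphism class of $x/y$, and \eqref{eq:con} defines a subcategory $\cS_\theta$. Every short exact sequence is isomorphic to one of the form $0\to y/0\to x/0\to x/y\to0$. Since $x\mathrel\theta0$ holds if and only if $x\mathrel\theta y$ and $y\mathrel\theta0$, the subcategory $\cS_\theta$ is Serre.
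\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:eno} gives (1)$\Rightarrow$(2), and Lemma \ref{lem:con} gives (2)$\Leftrightarrow$(4).

(2)$\Rightarrow$(3): Let $D\cong\Serre\cA$, and take $\cH$ as in Lemma \ref{lem:hull}. By Theorem \ref{thm:A}, there is a skeletally small idempotent complete exact category $(\cC,\cE)$ with $\ddef\cE\simeq\cH$ such that the extriangulated structures on $\cC$ are exactly the exact structures contained in $\cE$. By Theorem \ref{thm:eno}, they form a poset isomorphic to $\Serre\cH\cong D$.

(3)$\Rightarrow$(1): An idempotent complete additive category has a greatest exact structure \cite{crivei}. Its poset of substructures is isomorphic to $D$ by Theorem \ref{thm:eno}.
\end{proof}

\section{Possible lattices and categories of defects revisited}\label{sec5}
In this section we show that neither of our characterizations can be replaced by the first guess, namely all distributive algebraic lattices and all abelian categories.

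\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) The congruence lattice of any lattice is algebraic, and it is distributive by \cite{FN}.

(2) By \cite{weh1}, such a lattice is isomorphic to the lattice of two-sided ideals of a von Neumann regular ring $R$, possibly without unit. Let $\cA$ be the category of finite direct sums of modules $eR$ with $e\in R$ idempotent. By regularity, $\cA$ is an abelian category in which all short exact sequences split. So its Serre subcategories are the subcategories closed under finite direct sums and direct summands.

Every ideal of $R$ is generated by idempotents. An idempotent $e$ lies in the ideal generated by idempotents $f_i$ if and only if $eR$ is a direct summand of a finite direct sum of copies of the $f_iR$. Thus $\Serre\cA$ is isomorphic to the ideal lattice of $R$, and Theorem \ref{thm:main} applies.

(3) Improving the bound in \cite{weh2}, R\r{u}\v{z}i\v{c}ka \cite{ruz} proved that some distributive algebraic lattice with $\aleph_2$ compact elements is not the congruence lattice of any lattice. It violates condition (4) of Theorem \ref{thm:main}.
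\end{proof}

Finally we show that the last assertion of Theorem \ref{thm:A} needs a field. We write $\fmod R$ for the category of finitely generated modules over a finite ring $R$.

\begin{proposition}\label{prop:counter}
Let $p$ be a prime.
\begin{enumerate}
\item $\fmod\Z/p^3$ is not equivalent to the category of defects of any skeletally small extriangulated category.
\item $\fmod\Z/p^2$ is not equivalent to the category of defects of any skeletally small exact category.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\cD=\ddef\E\subset\Mod\cC$ is equivalent to the category in question. Let $M_i\in\cD$ correspond to $\Z/p^i$. There is an exact sequence $0\to M_1\xrightarrow{f}M_2\xrightarrow{g}M_1\to0$ with $fg=p$. Since $\cD$ is wide, the natural map $\Ext^2_\cD\to\Ext^2_{\Mod\cC}$ is injective.

(1) Let $M_1\cong\widetilde\delta$, where $\delta$ is realized by $A\xrightarrow{x}B\to C$. Then $p\delta=0$, so $p\cdot\id_A$ factors through $x$ by \eqref{eq:long2}. Hence the right exact functor
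\[
\Psi(N):=\Coker\bigl(N(x)\colon N(B)\to N(A)\bigr)
\]
on $\Mod\cC$ is killed by $p$. As $\Psi(g)$ is surjective and $fg=p$, we get $\Psi(f)=0$.

By \eqref{eq:long1}, the conflation gives the first three terms of a projective resolution of $M_1$. So $\Ext^2_{\Mod\cC}(M_1,-)$ is a subfunctor of $\Psi$, and therefore $\Ext^2_\cD(M_1,f)=0$. On the other hand,
\[
\Ext^2_{\Z/p^3}(\Z/p,N)=\{n\in N\mid pn=0\}/p^2N .
\]
This shows that $\Ext^2_\cD(M_1,f)$ is an isomorphism of non-zero groups, a contradiction.

(2) Let $\xi\in\Ext^1_{\Mod\cC}(M_1,M_1)$ be the class of the above sequence. Then $\xi^2\neq0$, because this holds in $\fmod\Z/p^2$. Moreover $\xi^3=0$, because $M_1$ has projective dimension at most two.

Take a projective resolution $\varepsilon\colon P\to M_1$ and a homotopy $h$ with $dh+hd=p\cdot\id_P$. Since $p$ is central, the graded commutator with $h$ induces a derivation $\partial$ of degree $-1$ on $\Ext^*_{\Mod\cC}(M_1,M_1)$. Lift $\varepsilon$ to $\varepsilon'\colon P_0\to M_2$. Up to sign, $\xi$ is represented by the cocycle $c\colon P_1\to M_1$ with $fc=\varepsilon'd$, and $\partial\xi$ is represented by $ch\colon P_0\to M_1$. From $fch=p\varepsilon'=f\varepsilon$ we get $\partial\xi=\pm\id$. Hence
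\[
0=\partial(\xi^3)=\pm(\xi^2-\xi^2+\xi^2)=\pm\xi^2,
\]
a contradiction.
\end{proof}

\begin{remark}
Muro, Schwede and Strickland \cite{MSS} found a triangulated structure on the category of finitely generated free $\Z/4$-modules. Its category of defects is $\fmod\Z/4$. So by Proposition \ref{prop:counter}(2), extriangulated categories have strictly more categories of defects than exact categories do. This difference disappears over a field by Theorem \ref{thm:A}, and it never affects the posets of substructures by Theorem \ref{thm:main}. We do not know an intrinsic description of the categories of defects of non-exact extriangulated categories which are not linear over a field.
\end{remark}

\begin{remark}
The categories built in Section \ref{sec3} are skeletally small but have large morphism groups. We do not address the realization problem for Hom-finite categories. There the answer can be much more restrictive: for a Hom-finite Krull--Schmidt category with finitely many indecomposable objects, the lattice of exact structures is Boolean; see \cite{eno1,BBGH}.
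\end{remark}

\end{document}
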